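\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[theo]{Question}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\de}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}
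\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{An $L^{2}$-approach to hard Lefschetz for semipositive twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Lefschetz map on the graded de Rham complex of a variation of Hodge structures twisted by a semipositive line bundle. We prove that it is surjective in every degree if the bundle has numerical dimension at most one. In any numerical dimension, we prove surjectivity in the two highest degrees not covered by Girbau-type vanishing.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, let $E$ be a complex polarized variation of Hodge structures on $X$, and let $\cL$ be a line bundle. For $l\geq1$ and $p\in\ZZ$, the K\"ahler class defines a Lefschetz map
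\begin{equation}\label{eq-Lef}
\omega^{l}\colon \HH^{-l}\big(X,\gr^{p-l}\DR_X(E)\otimes\cL\big)\longrightarrow
\HH^{l}\big(X,\gr^{p}\DR_X(E)\otimes\cL\big).
\end{equation}
For trivial $\cL$ this map is bijective, by the hard Lefschetz theorem. For ample $\cL$ its target is zero, by Saito's vanishing theorem \cite[2.g]{Sai90}. Kim \cite{Kim23} proved Saito's theorem by $L^2$-methods. He also showed that the target is zero for $l>t$ if $\cL$ has semipositive curvature of rank at least $n-t$ everywhere. It is natural to ask what takes the place of vanishing in the remaining degrees.

\begin{ques}\label{ques}
Is \eqref{eq-Lef} surjective whenever $\cL$ is semipositive?
\end{ques}

The answer is yes when $X$ is projective, $[\omega]$ is an ample class, and $\cL=f^*A$ for a morphism $f\colon X\to Y$ and an ample line bundle $A$. Indeed, by the decomposition theorem \cite{Sai88} and Saito vanishing on $Y$, only the direct images $\mathcal H^if_*E$ with $i\geq l$ contribute to the target, and relative hard Lefschetz takes care of these. A general semipositive line bundle has no such morphism, and its powers may have no sections. In this article we answer Question \ref{ques} in two situations, using only a metric on $\cL$.

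\subsection{Lefschetz theorems for semipositive line bundles}
We say that $\cL$ has a \emph{bounded semipositive metric} if it has a singular hermitian metric whose local weights are plurisubharmonic and locally bounded.

\begin{theo}\label{theo-A}
Suppose that $\cL$ has a bounded semipositive metric and that $c_1(\cL)^2=0$ in $H^4(X,\RR)$. Then \eqref{eq-Lef} is surjective for all $l\geq1$ and all $p\in\ZZ$.
\end{theo}

One example is $\cO(1)$ on the projectivization of a unitary flat bundle of rank two. If the monodromy is dense in $\mathrm{SU}(2)$, no positive power of this line bundle has a section. See \cite{Koi25} for more on semipositivity in numerical dimension one. The hypothesis on the metric cannot be weakened to nefness, by the example in \cite[\S2.5]{DPS01}.

The second result has no restriction on the numerical dimension. It concerns the two degrees just below the range of Kim's vanishing theorem.

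\begin{theo}\label{theo-B}
Suppose that $\cL$ has a smooth metric whose curvature is semipositive and has rank at least $n-t$ at every point. Then \eqref{eq-Lef} is surjective for all $l\geq\max\{1,t-1\}$ and all $p\in\ZZ$.
\end{theo}

\begin{coro}
Let $p+q>n$. The map
$$\omega^{p+q-n}\colon H^{n-p}(X,\Omega_X^{n-q}\otimes\cL)\longrightarrow H^{q}(X,\Omega_X^{p}\otimes\cL)$$
is surjective if $\cL$ is as in Theorem \ref{theo-A}. It is also surjective if $\cL$ is as in Theorem \ref{theo-B} and $p+q\geq n+t-1$.
\end{coro}
\begin{proof}
Take for $E$ the constant variation of rank one.
\end{proof}

We do not settle Question \ref{ques} in general, and we treat only variations defined on all of $X$. Remark \ref{rema-limit} explains where the argument stops.

Here is the strategy. If $D\in|\cL^{m}|$ is smooth and $m\geq2$, the kernel of the restriction $\Omega_X^p\otimes\cL\to\Omega_D^p\otimes\cL$ is $\Omega_X^p(\log D)\otimes\cL(-D)$. This sheaf is governed by the Hodge theory of a unitary local system on $X\setminus D$, as in the work of Esnault--Viehweg \cite{EV86}. We replace $D$ by the positive form $\eta=i\Theta_{\cL}+\eps\omega$. Forms on $D$ become forms modulo the kernel of $\eta$, and the Gysin map becomes multiplication by $\eta$.

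The main observation is Proposition \ref{prop-cone}. The mapping cone of restriction satisfies the K\"ahler identities, and on it the composite of the restriction and Gysin maps cancels the curvature of $\cL$, up to $\eps\omega$. The Laplacian of the cone is not elliptic, so we work with resolvents instead of harmonic forms. This gives an estimate whose constant depends only on $n$ (Theorem \ref{theo-key}). Both theorems follow by letting $\eps$ tend to zero.

\subsection{Comparison with previous results}
For constant coefficients and bidegree $(n,q)$, surjectivity is due to Enoki \cite{Eno93}, Takegoshi \cite{Tak97} and Mourougane \cite{Mou99}. Demailly--Peternell--Schneider \cite{DPS01} extended it to pseudo-effective line bundles with multiplier ideals. See \cite{Wu21} for a refinement and \cite{Wat26} for a logarithmic version. The classical proof relies on the semipositivity of $[i\Theta_{\cL},\Lambda]$ on $(n,q)$-forms, which fails in general bidegree. The vanishing theorems of Girbau \cite{Gir76} and Kim \cite[Theorem 1.2]{Kim23} cover the degrees $l>t$, where a change of K\"ahler metric makes this operator positive. Kim also allows a normal crossing boundary and a nef twist, which we do not.

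Several of our tools come from elsewhere. The $\db$-equation on a positive current was studied by Berndtsson--Sibony \cite{BS02}. The quotients in \S\ref{sec-descent} are those of the descent lemma \cite{CKS87,Cat08}, polarized by Timorin's theorem \cite{Tim98}. K\"ahler identities on such quotients were proved by Wang \cite{Wan17}; we give a short proof that includes the Higgs field. Building a Laplacian from restriction and Gysin maps is familiar from the weight spectral sequence \cite{Sai88,GN90}, and Lemma \ref{lemm-dual} is a form of Mathieu's criterion \cite{Mat95}. To our knowledge, the cancellation of curvature on the cone and the resulting estimate are new.

\section{Preliminaries}

Throughout, $C$ denotes a positive constant depending only on $n$, which may change from line to line. We write $L=\omega\wedge\bullet$ and $dV=\omega^n/n!$.

\subsection{The Dolbeault complex of a variation of Hodge structures}
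Decompose the flat connection of $E$ as $\nabla^{1,0}+\db+\theta+\varphi$, where $\theta$ is the Higgs field and $\varphi$ is its conjugate for the Hodge metric. Fix a smooth metric $h$ on $\cL$ and put $\sigma=i\Theta_{\cL,h}$. Let $\cA^l$ be the space of smooth $(n+l)$-forms with values in $E\otimes\cL$. Using the Chern connection of $\cL$, set
$$\eth=\db+\theta,\qquad \eth'=\nabla^{1,0}+\varphi .$$
The complex $(\cA^\bullet,\eth)$ is elliptic, and its $l$-th cohomology is $\bigoplus_p\HH^l(X,\gr^p\DR_X(E)\otimes\cL)$. The operators $\eth$ and $\eth'$ commute with multiplication by closed $(1,1)$-forms. They satisfy
\begin{gather}
\eth^2=(\eth')^2=0,\qquad \eth\eth'+\eth'\eth=-i\sigma, \label{eq-curv}\\
\eth^*=-i[\Lambda,\eth'],\qquad (\eth')^*=i[\Lambda,\eth]. \label{eq-Kahler}
\end{gather}
For these facts see \cite{Sim92} and \cite[\S\S2.1, 2.4, 3.1, 3.2]{Kim23}.

\begin{lemm}\label{lemm-dual}
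Let $l\geq1$, and suppose that \eqref{eq-Lef} is not surjective for some $p$. Then there are $u\in\cA^l$ and $y\in\cA^{l-1}$ such that
$$\eth u=0,\qquad \eth^*\eth'y=0,\qquad \langle u,\eth'y\rangle=1.$$
\end{lemm}
\begin{proof}
Choose a harmonic form $u\neq0$ in $\cA^l$ that is orthogonal to $L^l(\cA^{-l}\cap\ker\eth)$. Then $\Lambda^lu$ is orthogonal to $\ker\eth$, so $\Lambda^lu=\eth^*a$ for some $a\in\cA^{-l+1}$. By the Lefschetz decomposition,
$$a=\Lambda^{l-1}y+\Lambda^lz,\qquad y\in\cA^{l-1},\quad \Lambda^ly=0,\quad z\in\cA^{l+1}.$$
Since $[\Lambda,\eth']=i\eth^*$ and $[\Lambda,\eth^*]=0$, we get
$$\Lambda^l\eth'y=il\,\Lambda^{l-1}\eth^*y=il\,\Lambda^l(u-\eth^*z).$$
The map $\Lambda^l$ is injective on $\cA^l$, so $\eth'y=il(u-\eth^*z)$. Hence $\eth^*\eth'y=0$ and $|\langle u,\eth'y\rangle|=l\norm{u}^2\neq0$. Now rescale $y$.
\end{proof}

\subsection{Linear algebra}
We normalize $\mathfrak{sl}_2$-triples by $[L,\Lambda]=H$ and $[H,L]=2L$, and call the eigenvalues of $H$ \emph{weights}. Let $\sw=e^Le^{-\Lambda}e^L$. If $b$ is primitive of weight $-s$, then
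\begin{equation}\label{eq-Weyl}
\sw\,\frac{L^mb}{m!}=(-1)^m\frac{L^{s-m}b}{(s-m)!}\qquad(0\leq m\leq s).
\end{equation}
Applying this to the adjoint action gives $\sw^{-1}L\sw=\sw L\sw^{-1}=-\Lambda$. For an operator $T$ between two representations that commutes with $L$, it also gives
\begin{align}
&\sw^{-1}T\sw=[\Lambda,T]\quad\text{and}\quad(\ad\Lambda)^2T=0 &&\text{if $T$ has weight }1,\label{eq-wt1}\\
&\sw^{-1}[T,\Lambda]\sw=-[T,\Lambda] &&\text{if $T$ has weight }2.\label{eq-wt2}
\end{align}

We need the linear mixed Hodge--Riemann relations; see also \cite[Proposition 2.1]{DN06}.

\begin{theo}[Timorin \cite{Tim98}]\label{theo-Tim}
Let $k=p+q\leq n$, let $\omega_0,\ldots,\omega_{n-k}$ be positive definite $(1,1)$-forms on $\CC^n$, and put $\Omega=\omega_1\wedge\cdots\wedge\omega_{n-k}$. Then multiplication by $\Omega$ is an isomorphism $\bigwedge^{p,q}\to\bigwedge^{n-q,n-p}$. If $0\neq a\in\bigwedge^{p,q}$ and $a\wedge\Omega\wedge\omega_0=0$, then
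$$i^{p-q}(-1)^{k(k-1)/2}\,a\wedge\bar a\wedge\Omega>0.$$
\end{theo}

\subsection{Two results from analysis}
The first result does not require ellipticity.

\begin{theo}[Chernoff \cite{Che73}]\label{theo-Che}
Let $D$ be a formally self-adjoint first order differential operator on a hermitian vector bundle over a closed manifold. Then every power of $D$ is essentially self-adjoint on smooth sections.
\end{theo}

\begin{theo}[\cite{Dem92}, \cite{BK07}]\label{theo-reg}
Let $\psi$ be a bounded quasi-plurisubharmonic function on $X$ with $\sigma+i\de\db\psi\geq0$. Then there are smooth functions $\psi_k$ decreasing to $\psi$ and positive numbers $\eps_k\to0$ such that $\sigma+i\de\db\psi_k+\eps_k\omega>0$.
\end{theo}

\section{The main estimate}\label{sec-main}

In this section $h$ is smooth, and $\eps>0$ is a number such that
$$\eta=\sigma+\eps\omega$$
is positive definite. None of the constants will depend on $\eta$.

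\subsection{Descent along $\eta$}\label{sec-descent}
For $j\geq0$ put
$$V_j=\Big(\textstyle\bigwedge^\bullet T^*_{\CC}X\big/\ker(\eta^j\wedge\bullet)\Big)\otimes E\otimes\cL .$$
Write $N=n-j$, and give the class of a $k$-form the weight $k-N$. For $k\leq N$, Theorem \ref{theo-Tim} says that $\omega^{N-k}\eta^j\colon\bigwedge^k\to\bigwedge^{2n-k}$ is bijective. Hence $V_j$ is a smooth vector bundle, and $L^s$ maps weight $-s$ isomorphically onto weight $s$. So $L$ and the grading extend uniquely to an $\mathfrak{sl}_2$-triple $(L,H,\Lambda)$ on $V_j$. If $j>n$, then $V_j=0$.

For $a$ of type $(p,q)$ and degree $k$, and $b$ of degree $2N-k$, define
$$S_j(a,b)\,dV=i^{p-q}(-1)^{k(k-1)/2}\,a\wedge\bar b\wedge\eta^j,$$
where the coefficients are paired by the metric of $E\otimes\cL$. Extend $S_j$ by zero to the other pairs of degrees, and set $(a,b)=S_j(a,\sw b)$. The summands of the Lefschetz decomposition and of the decomposition by type are orthogonal for this form. For primitive $a$ of weight $-s$, formula \eqref{eq-Weyl} gives
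\begin{equation}\label{eq-norm}
(L^ma,L^ma)=\frac{m!}{(s-m)!}\,S_j(a,L^sa).
\end{equation}
By Theorem \ref{theo-Tim} we have defined a hermitian metric on $V_j$. It is the usual one for $j=0$. We write $|\cdot|$ for the pointwise norm, and $\langle\cdot,\cdot\rangle$ and $\norm{\cdot}$ for the $L^2$ product and norm with respect to $dV$.

The \emph{restriction} $r\colon V_j\to V_{j+1}$ is the quotient map. The \emph{Gysin map} $g\colon V_{j+1}\to V_j$ is multiplication by $\eta$. Both have weight $1$ and commute with $L$, and $gr=\eta$, $rg=\eta$. Since $\eta$ is closed, $\eth$ and $\eth'$ induce differential operators of weight $1$ on each $V_j$. These commute with $L$, $r$ and $g$, and satisfy \eqref{eq-curv}.

\begin{lemm}\label{lemm-adj}
On the bundles $V_j$ the following hold.
\begin{enumerate}
\item $L^*=\Lambda$, $\ r^*=[\Lambda,g]$ and $g^*=-[\Lambda,r]$.
\item For a real $(1,1)$-form $e$, the operator $[e,\Lambda]$ is self-adjoint.
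\item The identities \eqref{eq-Kahler} are valid.
\end{enumerate}
\end{lemm}
\begin{proof}
If $T^\dagger$ is the adjoint of $T$ for the pairings $S_j$, then $T^*=\sw^{-1}T^\dagger\sw$. From the definition, $r^\dagger=g$, $g^\dagger=-r$, and $e^\dagger=-e$ for a real $(1,1)$-form $e$. So $L^*=-\sw^{-1}L\sw=\Lambda$, and the rest of (1) follows from \eqref{eq-wt1}. For (2), formula \eqref{eq-wt2} gives
$$[e,\Lambda]^*=[L,-\sw^{-1}e\sw]=\sw^{-1}[\Lambda,e]\sw=[e,\Lambda].$$

We prove (3) by induction on $j$. Apply $(\ad\Lambda)^2$ to $\eth'g=g\eth'$. By \eqref{eq-wt1} we obtain $[\Lambda,\eth']r^*=r^*[\Lambda,\eth']$. On sections of $V_{j+1}$, the identity on $V_j$ therefore gives
$$r^*\eth^*=\eth^*r^*=-i[\Lambda,\eth']r^*=r^*\big(-i[\Lambda,\eth']\big).$$
Since $r$ is surjective, $r^*$ is injective, and the first identity follows. The second is proved in the same way, starting from $\eth g=g\eth$.
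\end{proof}

Let $\Delta$ and $\Delta'$ be the Laplacians of $\eth$ and $\eth'$ on $V_j$. By part (3),
\begin{equation}\label{eq-BKN}
\Delta-\Delta'=-i[\Lambda,\eth\eth'+\eth'\eth]=[\sigma,\Lambda].
\end{equation}

\subsection{Pointwise bounds}
The form $\eta$ will degenerate as $\eps\to0$, so we need bounds that are uniform in its eigenvalues.

\begin{lemm}\label{lemm-Schwarz}
At a point of $X$, write $\omega=\sum_\mu e_\mu$, where $e_\mu=i\zeta_\mu\wedge\bar\zeta_\mu$ for a unitary coframe $\zeta_1,\ldots,\zeta_n$. On the fibre of $V_j$, the operator $[e_\mu,\Lambda]$ has norm at most $1$, and $e_\mu$ has norm at most $C$.
\end{lemm}
\begin{proof}
Put $e=e_\mu$. For real $x>-1$ the form $\omega+xe$ is positive. It defines a triple $(L_x,H,\Lambda_x)$ on the same fibre, depending smoothly on $x$. Set
$$Y_x=[e,\Lambda_x],\qquad f_x=-\tfrac12(\ad\Lambda_x)^2e .$$
Differentiating $[L_x,\Lambda_x]=H$ gives $[L_x,d\Lambda_x/dx]=-Y_x$. Since $e$ is a highest weight vector of weight $2$, we also have $[L_x,f_x]=Y_x$. As $\ad L_x$ is injective in weight $-2$, it follows that $d\Lambda_x/dx=-f_x$.

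Applying $\ad\Lambda_x$ once and twice to $e^2=0$ gives
$$eY_x+Y_xe=0,\qquad Y_x^2=ef_x+f_xe .$$
In particular $Y_x$ preserves $\im e$. The operator $e$ vanishes on this subspace, so there
$$\frac{dY_x}{dx}=-[e,f_x]=-ef_x=-Y_x^2 .$$
An eigenvalue $\lambda$ of $Y_0$ on $\im e$ is real by Lemma \ref{lemm-adj}, and it evolves as $\lambda/(1+x\lambda)$. This stays finite for all $x>-1$, so $0\leq\lambda\leq1$.

Now let $a$ be any eigenvector of $Y_0$, with eigenvalue $\lambda\neq0$. If $ea\neq0$, then $ea$ is an eigenvector in $\im e$ with eigenvalue $-\lambda$. If $ea=0$, then $\lambda^2a=ef_0a$ lies in $\im e$. In both cases $|\lambda|\leq1$. Since $Y_0$ is self-adjoint, its norm is at most $1$. Finally $2e=[Y_0,L]$, and the norm of $L$ is at most $C$ by \eqref{eq-norm}.
\end{proof}

\begin{lemm}\label{lemm-mass}
For every smooth form $u$ with values in $E\otimes\cL$ and every $j\leq n$,
$$\norm{r^ju}^2\leq C\,\sup_X|u|^2\int_X\eta^j\wedge\omega^{n-j}.$$
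\end{lemm}
\begin{proof}
At a given point, choose the coframe so that $\eta=\sum\lambda_\mu e_\mu$. It suffices to show that
$$|r^ja|^2\leq C\sum_{|M|=j}\ \prod_{\mu\in M}\lambda_\mu$$
for each monomial $a=e_K\wedge\zeta_I\wedge\bar\zeta_J$, where $I,J,K$ are disjoint and $e_K=\prod_{\mu\in K}e_\mu$. By Lemma \ref{lemm-Schwarz} we may assume that $K$ is empty. Let $k=|I|+|J|$. If $k>N$, then $\eta^j\wedge a=0$. If $k\leq N$, then $\omega^{N-k+1}\wedge\eta^j\wedge a=0$, so $r^ja$ is primitive. In that case \eqref{eq-norm} shows that $|r^ja|^2$ is $j!$ times the part of the above sum over the sets $M$ disjoint from $I\cup J$.
\end{proof}

\subsection{K\"ahler identities on the cone}
Let $K_j=V_j\oplus V_{j+1}$, with the direct sum metric and the direct sum action of $\mathfrak{sl}_2$. Define two operators of weight $1$ by
$$\delta(a,b)=(\eth a,\ ra-\eth b),\qquad \delta'(a,b)=(\eth'a+igb,\ -\eth'b).$$
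Let $\Box$ and $\Box'$ be their Laplacians.

\begin{prop}\label{prop-cone}
On smooth sections of $K_j$ we have
\begin{gather*}
\delta^2=(\delta')^2=0,\qquad \delta\delta'+\delta'\delta=i\eps L,\qquad
\delta^*=-i[\Lambda,\delta'],\qquad \delta'^*=i[\Lambda,\delta],\\
\delta\delta'^*+\delta'^*\delta=0,\qquad \Box'=\Box+\eps H .
\end{gather*}
Moreover $\Box$ commutes with $\delta$ and $\delta^*$, while $\Box\delta'=\delta'(\Box-\eps)$ and $\Box\delta'^*=\delta'^*(\Box+\eps)$.
\end{prop}
\begin{proof}
The squares vanish because $r$ and $g$ commute with $\eth$ and $\eth'$. Next,
\begin{align*}
\delta\delta'(a,b)&=(\eth\eth'a+ig\eth b,\ \ r\eth'a+i\eta b+\eth\eth'b),\\
\delta'\delta(a,b)&=(\eth'\eth a+i\eta a-ig\eth b,\ \ -r\eth'a+\eth'\eth b).
\end{align*}
The sum is $i(\eta-\sigma)(a,b)=i\eps L(a,b)$. The adjoints are
$$\delta^*(a,b)=(\eth^*a+r^*b,\ -\eth^*b),\qquad \delta'^*(a,b)=\big((\eth')^*a,\ -ig^*a-(\eth')^*b\big),$$
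and Lemma \ref{lemm-adj} identifies them with the stated commutators. It follows that
$$\delta\delta'^*+\delta'^*\delta=i[\Lambda,\delta^2]=0,\qquad \Box-\Box'=-i[\Lambda,i\eps L]=-\eps H .$$
The last assertions hold because $\Box$ commutes with $\delta,\delta^*$ and $\Box'$ commutes with $\delta',\delta'^*$.
\end{proof}

\subsection{Resolvent estimates}
By Theorem \ref{theo-Che}, applied to $\delta+\delta^*$, all powers of $\Box$ are essentially self-adjoint. Denote the closure again by $\Box$. Let $\cS$ be the intersection of the domains of its powers, with the topology given by the graph norms. Smooth sections are dense in $\cS$.

If $T$ is one of $\delta,\delta^*,\delta',\delta'^*$, then for smooth $a$ we have
\begin{equation}\label{eq-energy}
\norm{Ta}^2\leq\langle(\Box+n\eps)a,a\rangle .
\end{equation}
Together with the commutation rules, this shows that $T$ extends continuously to $\cS$. So do $L$ and $\Lambda$, since they are multiples of anticommutators of these operators. All the identities of Proposition \ref{prop-cone} remain true on $\cS$. For $s>0$, the resolvent $R_s=(\Box+s^2)^{-1}$ maps $\cS$ bijectively to itself, preserves weights, and commutes with $\delta$ and $\delta^*$.

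The next lemma is a quantitative substitute for the $\de\db$-lemma.

\begin{lemm}\label{lemm-ddbar}
Let $a,W\in\cS$ have weights $l$ and $l-1$, where $1\leq l\leq n$, and suppose that $\delta^*\delta'W=0$. Then for $s\geq\sqrt\eps$,
$$|\langle a,\delta'W\rangle|\leq C\,\norm{W}\,\big(s\norm{a}+s^{-1}\norm{\delta'^*\delta a}\big).$$
\end{lemm}
\begin{proof}
Put $P=\delta'^*\delta$ and $z=R_s^2\,\delta'W$. Both $\delta'$ and $\delta^*$ annihilate $\delta'W$, so the commutation rules give $\delta'z=\delta^*z=0$. It follows that
$$\delta'\Lambda z=-i\delta^*z=0,\qquad \delta^*\delta'^*z=-i\eps\Lambda z,$$
where the second formula uses the adjoint of $\delta\delta'+\delta'\delta=i\eps L$. Therefore
\begin{align*}
P^*Pz&=\delta'\delta^*\delta\,\delta'^*z=\delta'\Box\,\delta'^*z+i\eps\,\delta'\delta\Lambda z\\
&=(\Box+l\eps)(\Box+\eps)z-\eps^2L\Lambda z .
\end{align*}
Since $\eps\leq s^2$ and $\delta'W=(\Box+s^2)^2z$, we deduce that
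$$\norm{Pz}\leq C\norm{(\Box+s^2)z},\qquad \norm{\delta'W-P^*Pz}\leq Cs^2\norm{(\Box+s^2)z}.$$
By \eqref{eq-energy}, the operator $\delta'^*R_s$ has norm at most $C/s$. Taking adjoints gives
$$\norm{(\Box+s^2)z}=\norm{R_s\delta'W}\leq Cs^{-1}\norm{W}.$$
The lemma now follows from $\langle a,\delta'W\rangle=\langle Pa,Pz\rangle+\langle a,\delta'W-P^*Pz\rangle$.
\end{proof}

\begin{lemm}\label{lemm-scale}
Let $c\in\cS$. For $s>0$ put $b_s=\delta^*R_sc$ and $m(s)=s\norm{\Box^{1/2}R_sc}$. Then
\begin{gather*}
\norm{b_s}\leq s^{-1}m(s),\qquad \norm{\delta'^*(c-\delta b_s)}\leq s\,m(s)+\norm{\delta c}+C\sqrt\eps\,\norm{c},\\
\int_0^\infty m(s)^2\,\frac{ds}{s}\leq\frac12\norm{c}^2 .
\end{gather*}
\end{lemm}
\begin{proof}
The first inequality follows from $\norm{\delta^*z}\leq\norm{\Box^{1/2}z}$. For the second, write
$$c-\delta b_s=s^2R_sc+\delta^*R_s\delta c .$$
For $z\in\cS$ we have $\norm{\Box^{1/2}\delta^*z}=\norm{\delta\delta^*z}\leq\norm{\Box z}$. Hence
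$$\norm{\Box^{1/2}(c-\delta b_s)}\leq s\,m(s)+\norm{\delta c},\qquad \norm{c-\delta b_s}\leq2\norm{c},$$
and we conclude by \eqref{eq-energy}. The last inequality follows from the spectral theorem, because $\int_0^\infty\lambda s(\lambda+s^2)^{-2}\,ds=\frac12$ for every $\lambda>0$.
\end{proof}

\subsection{Proof of the estimate}
We apply Lemma \ref{lemm-scale} on $K_1$ and Lemma \ref{lemm-ddbar} on $K_0$, with the same value of $s$.

\begin{theo}\label{theo-key}
Let $1\leq l\leq n$ and $\sqrt\eps\leq\tau<1$. Let $u\in\cA^l$ and $y\in\cA^{l-1}$ satisfy $\eth u=0$ and $\eth^*\eth'y=0$. Suppose that there are a number $M$ and a smooth section $v$ of $V_2$ of weight $l+1$ such that
$$\norm{u},\ \norm{ru},\ \norm{v}\leq M,\qquad \norm{r^2u-\eth v}\leq\tau M .$$
Then
$$|\langle u,\eth'y\rangle|\leq\frac{C\,M\,\norm{y}}{\sqrt{\log(1/\tau)}} .$$
\end{theo}
\begin{proof}
Define $\iota\colon K_1\to K_0$ by $\iota(b_1,b_2)=(0,b_1)$. This map has norm at most $1$, commutes with $\mathfrak{sl}_2$, and anticommutes with $\delta$. Hence it also anticommutes with $\delta'^*=i[\Lambda,\delta]$.

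The section $W=(y,0)$ of $K_0$ satisfies $\delta'W=(\eth'y,0)$ and $\delta^*\delta'W=0$. The section $c=(ru,v)$ of $K_1$ has weight $l+1$ and satisfies
$$\delta(u,0)=\iota c,\qquad \delta c=(0,\ r^2u-\eth v).$$
Let $b$ be any smooth section of $K_1$ of weight $l$, and put $a=(u,0)+\iota b$. Then
$$\langle a,\delta'W\rangle=\langle u,\eth'y\rangle,\qquad \delta'^*\delta a=-\iota\,\delta'^*(c-\delta b).$$
For $s\geq\sqrt\eps$, Lemma \ref{lemm-ddbar} gives
$$|\langle u,\eth'y\rangle|\leq C\norm{y}\,\big(s\norm{u}+s\norm{b}+s^{-1}\norm{\delta'^*(c-\delta b)}\big).$$
By density, this holds for every $b$ of weight $l$ in the space $\cS$ attached to $K_1$. Taking $b=b_s$ and using Lemma \ref{lemm-scale}, we obtain
$$|\langle u,\eth'y\rangle|\leq C\norm{y}\,\big(m(s)+sM+s^{-1}\tau M\big).$$
By the integral bound in that lemma, some $s\in[\tau^{2/3},\tau^{1/3}]$ satisfies $m(s)^2\leq CM^2/\log(1/\tau)$. This $s$ is at least $\sqrt\eps$. Both $s$ and $\tau/s$ are at most $\tau^{1/3}$, and $\tau^{1/3}\leq C/\sqrt{\log(1/\tau)}$.
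\end{proof}

\section{Proof of the Lefschetz theorems}

The target of \eqref{eq-Lef} is zero for $l>n$, so we assume $1\leq l\leq n$.

\subsection{Proof of Theorem \ref{theo-A}}
Write the given metric as $he^{-\psi}$, where $h$ is smooth and $\psi$ is bounded. Suppose that \eqref{eq-Lef} is not surjective, and choose $u$ and $y$ by Lemma \ref{lemm-dual} for the metric $h$.

Take $\psi_k$ and $\eps_k$ as in Theorem \ref{theo-reg}. Since $\psi\leq\psi_k\leq\psi_1$, the metrics $h_k=he^{-\psi_k}$ are uniformly comparable to $h$. We apply \S\ref{sec-main} to $h_k$, with
$$\eta_k=\sigma+i\de\db\psi_k+\eps_k\omega,$$
and mark the resulting objects by a subscript $k$. The operator $\eth$ does not change, whereas
$$\eth'_k=e^{\psi_k}\eth'e^{-\psi_k},\qquad \eth^*_k=e^{\psi_k}\eth^*e^{-\psi_k}.$$
Thus $y_k=e^{\psi_k}y$ satisfies $\eth_k^*\eth_k'y_k=0$ and $\langle u,\eth_k'y_k\rangle_k=1$. The norms $\norm{u}_k$ and $\norm{y_k}_k$ are bounded independently of $k$.

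The class of $\eta_k$ is $2\pi c_1(\cL)+\eps_k[\omega]$, and $c_1(\cL)^2=0$. So Lemma \ref{lemm-mass} gives
$$\norm{ru}_k^2=O(1),\qquad \norm{r^2u}_k^2=O(\eps_k).$$
For large $k$, Theorem \ref{theo-key} therefore applies with $v=0$, $\tau=\sqrt{\eps_k}$, and $M$ independent of $k$. It shows that $\langle u,\eth'_ky_k\rangle_k\to0$, a contradiction. \hfill$\square$

\subsection{Proof of Theorem \ref{theo-B}}
Let $h$ be the given metric, so that $\sigma\geq0$. If $\eth a=0$, then $\sigma\wedge a=i\eth\eth'a$ by \eqref{eq-curv}. Hence, for $\kappa>0$, the K\"ahler form $\sigma+\kappa\omega$ acts on cohomology as $\kappa\omega$, and we may use it in place of $\omega$. For small $\kappa$, the eigenvalues $\gamma_\mu$ of $\sigma$ with respect to the new $\omega$ lie in $[0,1]$, and at each point at least $n-t$ of them exceed $1-\frac1{2n}$. We fix such a $\kappa$.

Let $0<\tau<1$, and take $\eps=\tau^2$ and $\eta=\sigma+\eps\omega$. In a unitary coframe diagonalizing $\sigma$, Lemma \ref{lemm-Schwarz} gives the following inequality of operators on $V_2$:
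$$[\sigma,\Lambda]=H-\sum_\mu(1-\gamma_\mu)[e_\mu,\Lambda]\ \geq\ H-t-\tfrac12 .$$
By hypothesis $l+2\geq t+1$. So \eqref{eq-BKN} shows that $\langle\Delta z,z\rangle\geq\frac12\norm{z}^2$ for smooth sections $z$ of $V_2$ of weight $l+2$. Since $\Delta$ is essentially self-adjoint by Theorem \ref{theo-Che}, the sections $\Delta z$ are dense among the $L^2$ sections of that weight.

Suppose that \eqref{eq-Lef} is not surjective, and choose $u$ and $y$ by Lemma \ref{lemm-dual}. They do not depend on $\tau$. Pick a smooth $z$ of weight $l+2$ with $\norm{\Delta z-r^2u}\leq\tau$, and put $v=\eth^*z$. The section $\eth^*\eth z$ is orthogonal to the $\eth$-closed section $\eth v-r^2u$. Hence
$$\norm{r^2u-\eth v}\leq\tau,\qquad \norm{v}^2\leq\langle\Delta z,z\rangle\leq2\norm{\Delta z}^2\leq2\big(\norm{r^2u}+1\big)^2 .$$
By Lemma \ref{lemm-mass}, the norms $\norm{ru}$ and $\norm{r^2u}$ are bounded independently of $\tau$. So Theorem \ref{theo-key} applies with some $M\geq1$ independent of $\tau$. Letting $\tau\to0$ gives $\langle u,\eth'y\rangle=0$, a contradiction. \hfill$\square$

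\begin{rema}\label{rema-limit}
Theorem \ref{theo-key} needs the second restriction $r^2u$ to be nearly exact. This holds for degree reasons when $l\geq n-3$, so the first case of Question \ref{ques} that it leaves open is $n=5$, $l=1$. In general one would like to use the whole exact sequence
$$\cdots\to K_2\to K_1\to K_0\to V_0\to0 .$$
However, the correction $b_s$ can have norm close to $1/s$, while the gain from choosing $s$ is only logarithmic. The argument therefore cannot simply be iterated.
\end{rema}

\end{document}
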